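\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{{\bf Remark}}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}
\title[$PGL_2(q)$-orbits of lines and self-adjoint operators]{On the $PGL_2(q)$-orbits of generic lines of $PG(3,q)$: a short proof by self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{51E20, 11E04, 15A63, 05E18}
\keywords{Twisted cubic, Klein quadric, self-adjoint operator, $\jmath$-invariant}

\begin{abstract}
A line of $PG(3,q)$ is called generic if it is disjoint from the twisted cubic and is contained in no osculating plane. In characteristic greater than $3$, Kaipa, Patanker and Pradhan determined the orbits of generic lines under the group $PGL_2(q)$ of the cubic, by first classifying binary quartic forms. We prove their theorem by elementary linear algebra, including the $\jmath$-invariants of the orbits and the action of the polarity. Lines correspond to self-adjoint operators on a ternary quadratic space, taken up to scalars, with characteristic polynomial of the form $Z(Z-\tau)^2-\delta$. The generic lines are those for which this polynomial is separable, and their orbits are read off from its roots in $\bF_q$. The same argument gives the number and sizes of the orbits in characteristic $3$.
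\end{abstract}
\maketitle

\section{Introduction}\label{introduction}
Let $q\geq5$ be an odd prime power. The twisted cubic $C$ of $PG(3,q)$ is the curve parametrized by
\[ \nu(s,t)=(s^3,s^2t,st^2,t^3). \]
Linear substitutions in $(s,t)$ define an action of $G=PGL_2(q)$ on $PG(3,q)$ which preserves $C$. The osculating plane at a point of $C$ is the plane having triple contact with $C$ there. We call a line \emph{generic} if, over the algebraic closure $\overline{\bF}_q$, it contains no point of $C$ and lies in no osculating plane. The orbits of the other lines are described in \cite{BPS,DMP,GL}. This note is concerned with the remaining case.

\begin{prob}\label{mainproblem}
Determine the $G$-orbits on the set of generic lines.
\end{prob}

Define $\mu\in\{0,\pm1\}$ by $q\equiv\mu \bmod 3$. For odd $q$, Davydov, Marcugini and Pambianco predicted the following answer.

\begin{conj}[{\cite[Conjecture 8.2]{DMP}}]\label{conj}
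There are $2q-3+\mu$ orbits of generic lines, distributed by size as follows.
\[
\begin{array}{c|ccccc}
\mu&|G|&|G|/2&|G|/3&|G|/4&|G|/12\\ \hline
0&q/3&q-1&0&(2q-6)/3&0\\
1&(q-1)/3&q-1&2&(2q-11)/3&1\\
-1&(q+1)/3&q-1&0&(2q-10)/3&0
\end{array}
\]
\end{conj}

Our purpose is to give a short proof of the following known result, and of its refinement in Theorem \ref{thm_main}.

\begin{theorem*}[\cite{KPP} for $\mu\neq0$, \cite{KP3} for $\mu=0$]
Conjecture \ref{conj} holds.
\end{theorem*}

\subsection{Earlier approaches to Problem \ref{mainproblem}}
Kaipa, Patanker and Pradhan \cite{KPP} attach to a line the binary quartic form whose roots give the tangents of $C$ that meet it. They classify quartic forms by cross-ratios, distinguishing five factorization types, constructing forms of each type and computing stabilizers inside $S_4$. They then decide which orbits of forms come from lines, and how each lifts through a double cover. Kaipa and Pradhan \cite{KP3} adapted this method to characteristic $3$. The case of even $q$, which we do not consider, is due to Ceria and Pavese \cite{CP}.

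A line disjoint from $C$ also defines a rational function of degree $3$, as in \cite{BPS}. Hou, Peng, Qiang and Zhao \cite{HPQZ} recently classified these functions for odd $q$. Their proof uses ramification types, cross-ratios, the Hasse--Weil bound and an earlier formula for the number of classes.

\subsection{Outline of our approach to Problem \ref{mainproblem}}
The group $G$ is the special orthogonal group of the space $W$ of binary quadratic forms. The chords of $C$ that meet a given line form a conic in $\mathbb P(W)$, and we regard the equation of this conic as a self-adjoint operator on $W$. The proof has two steps.
\begin{enumerate}
\item[Step 1:] Express the Pl\"ucker relation, genericity, the polarity and the $\jmath$-invariant in terms of this operator.
\item[Step 2:] Show that a self-adjoint operator with distinct eigenvalues is determined, up to $G$, by its characteristic polynomial and one sign for each eigenvalue in $\bF_q$.
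\end{enumerate}
The operator determines the line, so there is no covering map to analyse. We need neither cross-ratios nor a classification of quartic forms.

Both ingredients have earlier sources. The passage from pencils of binary cubics to conics is classical in the theory of Poncelet triangles, where the Pl\"ucker relation appears as Cayley's condition; see \cite{Trautmann} and \cite[Chapter 2]{Dolgachev}. A variant of it is recorded in \cite[\S3]{KPP}, and is applied to incidence problems in \cite{KPinc}. Step 2 is the ternary case of a known description of self-adjoint operators, for which see Bhargava and Gross \cite[\S7.1]{BG}. We prove it directly, by a trace form argument of the kind used by Milnor \cite{Milnor}. The contribution of this note is to show that these two ingredients suffice for Problem \ref{mainproblem}.

\subsection{Statement of results}
A line $L$ with basis $x,y$ has Pl\"ucker coordinates $p_{ij}=x_iy_j-x_jy_i$, for $0\leq i<j\leq3$. Suppose that $\mu\neq0$. The symplectic form
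\begin{equation}\label{eq:Omega}
\Omega(x,y)=x_0y_3-3x_1y_2+3x_2y_1-x_3y_0=p_{03}-3p_{12}
\end{equation}
defines the polarity $\perp$ that exchanges the points of $C$ with their osculating planes. An orbit is \emph{self-dual} if $\perp$ preserves it. The quartic form of $L$ is
\begin{gather*}
f=z_0Y^4-4z_1Y^3X+6z_2Y^2X^2-4z_3YX^3+z_4X^4,\\
(z_0,\dots,z_4)=\left(p_{01},\ \tfrac12p_{02},\ \tfrac16(p_{03}+3p_{12}),\ \tfrac12p_{13},\ p_{23}\right).
\end{gather*}
Its invariants, normalized as in \cite{KPP}, are
\[
I=\frac{z_0z_4-4z_1z_3+3z_2^2}{3},\qquad
J=\det\begin{pmatrix}z_0&z_1&z_2\\z_1&z_2&z_3\\z_2&z_3&z_4\end{pmatrix},\qquad
\jmath=\frac{1728\,I^3}{I^3-J^2}.
\]
For $i\in\{1,2,4\}$, let $J_i$ be the set of $r\in\bF_q\setminus\{0,1728\}$ for which
\begin{equation}\label{eq:Ji}
Z^3-4Z^2+\tfrac{256}{27}\left(1-\tfrac{1728}{r}\right)
\end{equation}
has exactly $i-1$ roots in $\bF_q$. Let $J_i^+$ consist of those $r\in J_i$ for which $1-1728/r$ is a square.

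\begin{thm}[{\cite[Theorem 1.3]{KPP}}]\label{thm_main}
Let $\mathrm{char}(\bF_q)\neq2,3$. For each value of $\jmath$, the following table gives the number of $G$-orbits of generic lines of each size. No other value of $\jmath$ occurs.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccc}
&|G|&|G|/2&|G|/3&|G|/4&|G|/12\\ \hline
\jmath\in J_4^+&0&0&0&8&0\\
\jmath\in J_2^+&0&4&0&0&0\\
\jmath\in J_1^+&2&0&0&0&0\\
\jmath=1728,\ q\equiv\pm1 \bmod 12&0&0&0&4&0\\
\jmath=1728,\ q\equiv\pm5 \bmod 12&0&2&0&0&0\\
\jmath=0&0&1-\mu&1+\mu&\frac{1+\mu}2&\frac{1+\mu}2\\ \hline
\text{total}&\frac{q-\mu}3&q-1&1+\mu&\frac{4q-21-\mu}6&\frac{1+\mu}2
\end{array}
\]
No orbit with $\jmath\neq0,1728$ is self-dual. Every orbit with $\jmath\in\{0,1728\}$ is self-dual, except for exactly two of the four orbits with $\jmath=1728$ when $q\equiv\pm1\bmod12$.
\end{thm}

The operator of a line is defined in \S\ref{setup}. Steps 1 and 2 occupy \S\ref{reduction} and \S\ref{operators}. In \S\ref{lines} we deduce Conjecture \ref{conj} and Theorem \ref{thm_main}. A closing remark recovers the classification of quartic forms of nonzero discriminant. We do not reproduce the lists of explicit orbit representatives in \cite{KPP}.

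\section{Geometric setup}\label{setup}
Let $\eta$ be the quadratic character of $\bF_q$, with $\eta(0)=0$; thus $\eta(-3)=\mu$. Let $W$ be the space of forms $h=aX^2+bXY+cY^2$ over $\bF_q$, with the symmetric bilinear form determined by
\[ \langle h,h\rangle=ac-b^2/4. \]
Its Gram determinant is $1/16$, which is a square. For $g\in GL_2$, the map $\rho(g)h=\det(g)\,h\circ g^{-1}$ is an isometry of $W$. We use three textbook facts.
\begin{enumerate}
\item[(F1)] Pl\"ucker coordinates identify the lines of $PG(3,q)$ with the points of the quadric $p_{01}p_{23}-p_{02}p_{13}+p_{03}p_{12}=0$ in $PG(5,q)$ \cite[Chapter 15]{Hirschfeld}.
\item[(F2)] The map $\rho$ induces an isomorphism $G\to SO(W)$ \cite[Chapter 11]{Taylor}.
\item[(F3)] Two nondegenerate symmetric bilinear spaces of equal dimension over $\bF_q$ are isometric if and only if $\eta$ takes the same value on their Gram determinants \cite[Chapter IV, \S1.7]{Serre}.
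\end{enumerate}

Regard $x\in\bF_q^4$ as the linear functional on binary cubic forms given by $x(X^{3-i}Y^i)=x_i$. Then $\nu(s,t)$ is evaluation at $(s,t)$, so the action of $GL_2$ is $(gx)(\varphi)=x(\varphi\circ g)$. For a line $L$ with basis $x,y$, define a quadratic form on $W$ by
\begin{align}
Q_{x,y}(h)&=x(Xh)\,y(Yh)-x(Yh)\,y(Xh)\label{eq:Q}\\
&=p_{01}a^2+p_{02}ab+(p_{03}-p_{12})ac+p_{12}b^2+p_{13}bc+p_{23}c^2.\label{eq:Qp}
\end{align}
Let $A=A_{x,y}$ be the self-adjoint operator on $W$ such that $\langle Ah,h\rangle=Q_{x,y}(h)$. In the basis $X^2,XY,Y^2$, it is
\begin{equation}\label{eq:A}
A=\begin{pmatrix}
p_{03}-p_{12}&p_{13}&2p_{23}\\
-2p_{02}&-4p_{12}&-2p_{13}\\
2p_{01}&p_{02}&p_{03}-p_{12}
\end{pmatrix}.
\end{equation}
The class $[A]$ of $A$ modulo nonzero scalar factors depends only on $L$. The expression \eqref{eq:Q} is bilinear and alternating in the pair $X,Y$, and hence
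\[ Q_{gx,gy}(h)=\det(g)\,Q_{x,y}(h\circ g)=\det(g)^3\,Q_{x,y}(\rho(g)^{-1}h). \]
In terms of operators, this reads
\begin{equation}\label{eq:equiv}
A_{gx,gy}=\det(g)^3\,\rho(g)\,A_{x,y}\,\rho(g)^{-1}.
\end{equation}
These formulas are equally valid over $\overline{\bF}_q$. From now on $G=SO(W)$ acts on operators by conjugation.

\section{Reduction to $PGL_2(q)$ orbits of self-adjoint operators}\label{reduction}

\begin{lem}\label{dictionary}
The map $L\mapsto[A]$ is a $G$-equivariant bijection from the lines of $PG(3,q)$ to the classes of nonzero self-adjoint operators on $W$ whose characteristic polynomial has the form
\begin{equation}\label{eq:chi}
\chi(Z)=Z(Z-\tau)^2-\delta,\qquad \tau,\delta\in\bF_q.
\end{equation}
Here $\tau=p_{03}-3p_{12}$, and the discriminant of $\chi$ is $\delta(4\tau^3-27\delta)$.
\end{lem}
\begin{proof}
As $(p_{ij})$ ranges over $\bF_q^6$, formula \eqref{eq:Qp} gives each quadratic form on $W$ exactly once. Thus \eqref{eq:A} gives each self-adjoint operator exactly once. Put $\tau=p_{03}-3p_{12}$. The trace of \eqref{eq:A} is $2\tau$, and the sum of its principal $2\times2$ minors is
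\begin{multline*}
(p_{03}-p_{12})^2-8p_{12}(p_{03}-p_{12})+4p_{02}p_{13}-4p_{01}p_{23}\\
=\tau^2-4(p_{01}p_{23}-p_{02}p_{13}+p_{03}p_{12}).
\end{multline*}
So $\chi$ has the form \eqref{eq:chi} precisely when the Pl\"ucker relation holds. The bijection follows from (F1), and its equivariance from \eqref{eq:equiv}. The discriminant is given by the usual formula for a cubic.
\end{proof}

\begin{lem}\label{generic}
A line is generic if and only if its polynomial $\chi$ is separable.
\end{lem}
\begin{proof}
We work over $\overline{\bF}_q$, and show that each condition fails exactly when $A$ has an isotropic eigenvector.

A line contains $\nu(0,1)$ if and only if $p_{01}=p_{02}=p_{12}=0$. It lies in the osculating plane $x_0=0$ at that point if and only if $p_{01}=p_{02}=p_{03}=0$. By the Pl\"ucker relation, at least one of these holds if and only if $p_{01}=p_{02}=0$. By \eqref{eq:A}, this says that $X^2$ is an eigenvector of $A$. Now $GL_2(\overline{\bF}_q)$ is transitive on $C$, and also on the nonzero isotropic vectors, these being the squares of linear forms. So by \eqref{eq:equiv}, the line is non-generic exactly when $A$ has an isotropic eigenvector.

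If $\chi$ is separable, the three eigenspaces of $A$ are mutually orthogonal and span a nondegenerate space, so none is isotropic. Suppose instead that $\alpha$ is a multiple root. If $\dim\ker(A-\alpha)\geq2$, this kernel contains a nonzero isotropic vector. Otherwise there is an $\alpha$-eigenvector of the form $h=(A-\alpha)h'$, and $\langle h,h\rangle=\langle h',(A-\alpha)h\rangle=0$.
\end{proof}

The next lemma is needed only for the assertions about $\jmath$ and duality.

\begin{lem}\label{polarity}
Let $\mu\neq0$, and let $A$ be an operator of the line $L$.
\begin{enumerate}
\item We have $I=\tau^2/36$ and $J=\delta/16-\tau^3/216$.
\item If $\tau=0$, then $L^\perp=L$. If $\tau=1$, then $\frac43-A$ is an operator of $L^\perp$, and it also has $\tau=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:A}, the operator $A-\frac23\tau$ equals
\begin{equation}\label{eq:T}
T_f=\begin{pmatrix}2z_2&2z_3&2z_4\\-4z_1&-4z_2&-4z_3\\2z_0&2z_1&2z_2\end{pmatrix},
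\qquad \det(Z-T_f)=Z^3-12IZ-16J.
\end{equation}
Compare this with $\chi(Z+\frac23\tau)=Z^3-\frac13\tau^2Z+\frac2{27}\tau^3-\delta$.

(2) The first assertion holds because $\tau=\Omega(x,y)$. If $\Omega(x,y)=1$, then $L^\perp$ has a basis $x',y'$ with $\Omega(x',y')=1$, and $x,y,x',y'$ is a symplectic basis. Let $P$ be the matrix with these columns, and let $E$ be block diagonal with two blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Writing $\Omega$ also for its Gram matrix, we have $P^\top\Omega P=E$, and therefore $PEP^\top=-\Omega^{-1}$. The entries of $PEP^\top$ are the sums $p_{ij}+p'_{ij}$ of the Pl\"ucker coordinates of $L$ and $L^\perp$. Above the diagonal, the only nonzero entries of $-\Omega^{-1}$ are $1$ at $(0,3)$ and $-\frac13$ at $(1,2)$. Hence \eqref{eq:A} gives $A_{x,y}+A_{x',y'}=\frac43$.
\end{proof}

\section{$PGL_2(q)$ orbits of self-adjoint operators over $\bF_q$}\label{operators}
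In this section $\chi$ is any separable monic cubic over $\bF_q$. We write $i-1$ for the number of its roots in $\bF_q$, so that $i\in\{1,2,4\}$.

\begin{definition}
A set $N\subset\bF_q$ of roots of $\chi$ is \emph{admissible} if $i\neq4$ or $|N|$ is even. We then call $(\chi,N)$ a \emph{type}. For a self-adjoint operator $A$ on $W$ with characteristic polynomial $\chi$, let $N(A)$ be the set of eigenvalues in $\bF_q$ whose eigenvectors $h\in W$ satisfy $\eta(\langle h,h\rangle)=-1$.
\end{definition}

In each of the three cases there are exactly $i$ admissible sets.

\begin{prop}\label{spectral}
The map $A\mapsto N(A)$ induces a bijection from the $G$-orbits of self-adjoint operators with characteristic polynomial $\chi$ to the admissible sets. The stabilizer of each such operator has order $i$.
\end{prop}
\begin{proof}
Let $\chi=\chi_1\cdots\chi_k$ be the factorization into irreducibles, so that $i=2^{k-1}$. Then $W$ is the direct sum of the spaces $W_j=\ker\chi_j(A)$. This sum is orthogonal, since the self-adjoint operator $\chi_j(A)$ vanishes on $W_j$ and is invertible on the other summands. Let $\epsilon_j=\pm1$ be the value of $\eta$ on the Gram determinant of $W_j$. As $W$ has square determinant, $\epsilon_1\cdots\epsilon_k=1$.

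A nonzero vector of $W_j$ identifies $W_j$ with the field $K_j=\bF_q[Z]/(\chi_j)$, on which $A$ acts as multiplication by $Z$. Multiplication by any element of $K_j$ is then self-adjoint. Hence
\begin{equation}\label{eq:trace}
\langle v,w\rangle=\langle1,vw\rangle=\Tr_{K_j/\bF_q}(a_jvw)\qquad(v,w\in K_j)
\end{equation}
for some $a_j\in K_j^\times$. By changing the chosen vector we can multiply $a_j$ by any nonzero square. The Gram determinant of \eqref{eq:trace} is the norm $\Nm(a_j)$ times that of $\Tr(vw)$. Moreover $\Nm(a_j)^{(q-1)/2}=a_j^{(|K_j|-1)/2}$, so $\Nm(a_j)$ is a square in $\bF_q$ exactly when $a_j$ is a square in $K_j$. Thus the two square classes of $a_j$ correspond to the two values of $\epsilon_j$.

It follows that two operators with the same signs $\epsilon_j$ are conjugate under $O(W)=\{\pm1\}\times G$, and hence under $G$. Conversely, given signs with product $1$, choose the $a_j$ accordingly. By (F3), the orthogonal sum of the spaces \eqref{eq:trace} is isometric to $W$, and multiplication by $Z$ is a self-adjoint operator with the given signs. The orbits therefore correspond to the sign vectors with product $1$. Since $\chi$ has at most one nonlinear factor, recording the linear factors of sign $-1$ matches these vectors bijectively with the admissible sets.

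Finally, the operators commuting with $A$ are those that act on each $K_j$ as multiplication by some $c_j\in K_j$. By \eqref{eq:trace}, such an operator is an isometry if and only if every $c_j^2=1$. This gives $2^k$ isometries, half of which lie in $G$.
\end{proof}

For $c\in\bF_q^\times$, the operators $A$ and $cA$ have the same eigenvectors. So if $A$ has type $(\chi,N)$, then $cA$ has type $(c^3\chi(Z/c),\,cN)$.

\begin{cor}\label{projective}
The $G$-orbits of classes $[A]$ of self-adjoint operators with separable characteristic polynomial correspond bijectively to the $\bF_q^\times$-orbits of types. If exactly $e$ scalars fix the type of $A$, then the orbit of $[A]$ has size $|G|/(ie)$.
\end{cor}
\begin{proof}
The first assertion is immediate from Proposition \ref{spectral}. An element of the stabilizer of $[A]$ sends $A$ to some $cA$. This defines a homomorphism from that stabilizer to $\bF_q^\times$. By the proposition, its kernel has order $i$ and its image has order $e$.
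\end{proof}

\section{Classification of generic lines of $PG(3,q)$}\label{lines}
By Lemmas \ref{dictionary} and \ref{generic} and Corollary \ref{projective}, the orbits of generic lines correspond to the triples $(\tau,\delta,N)$ with $\delta(4\tau^3-27\delta)\neq0$ and $N$ admissible for $Z(Z-\tau)^2-\delta$, modulo
\[ (\tau,\delta,N)\sim(c\tau,c^3\delta,cN),\qquad c\in\bF_q^\times. \]

\subsection{Orbits with $\tau\neq0$}\label{taunonzero}
A unique scalar makes $\tau=1$, so $e=1$. Thus each $\delta$ for which $Z(Z-1)^2-\delta$ is separable with $i-1$ roots in $\bF_q$ gives exactly $i$ orbits, all of size $|G|/i$. Let $n_i$ be the number of such $\delta$.

\begin{lem}\label{count}
We have
\[ n_1=\frac{q-\mu}3,\qquad n_2=\frac{q-1+\mu-\mu^2}2,\qquad n_4=\frac{q-3-\mu-3\mu^2}6. \]
\end{lem}
\begin{proof}
These values are the unique solution of
\[ n_1+n_2+n_4=q-1-\mu^2,\qquad n_2+3n_4=q-2-2\mu^2,\qquad n_1-n_2+n_4=-\mu, \]
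so it is enough to prove these equations. The first counts the $\delta$ with $\delta(4-27\delta)\neq0$. The second counts the $\alpha\in\bF_q$ for which $\delta=\alpha(\alpha-1)^2$ has this property. Since $4-27\alpha(\alpha-1)^2=(4-3\alpha)(3\alpha-1)^2$, the excluded values of $\alpha$ are $0$ and $1$, together with $\frac13$ and $\frac43$ if $\mu\neq0$.

For the third equation, note that a separable cubic has exactly one root in $\bF_q$ if and only if the Frobenius map is an odd permutation of its roots, that is, if and only if its discriminant is a non-square. Therefore
\[ n_1-n_2+n_4=\sum_{\delta\neq0}\eta\bigl(\delta(4-27\delta)\bigr)=\sum_{\delta\neq0}\eta(4/\delta-27)=-\eta(-27)=-\mu.\qedhere \]
\end{proof}

\subsection{Orbits with $\tau=0$}\label{tauzero}
Here $\chi=Z^3-\delta$, and separability means that $\delta\neq0$ and $\mu\neq0$.

If $\mu=-1$, a unique scalar makes $\delta=1$. As $Z^3-1$ has one root in $\bF_q$, we obtain two orbits of size $|G|/2$.

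If $\mu=1$, we scale $\delta$ to one of $1,\gamma,\gamma^2$, where $\gamma$ is a fixed non-cube. The scalars that remain are the three cube roots of unity. For $\delta=\gamma$ and for $\delta=\gamma^2$ we have $i=1$, $N=\emptyset$ and $e=3$, which gives two orbits of size $|G|/3$. For $\delta=1$ we have $i=4$. The cube roots of unity fix $N=\emptyset$ and permute the other three admissible sets cyclically. This gives one orbit of size $|G|/12$ and one of size $|G|/4$.

\medskip
Adding these orbits to the $n_1$, $2n_2$ and $4n_4$ orbits of sizes $|G|$, $|G|/2$ and $|G|/4$ from \S\ref{taunonzero}, we obtain the table of Conjecture \ref{conj} for each $\mu\in\{0,\pm1\}$.

\subsection{Proof of Theorem \ref{thm_main}}
The totals have just been established. By Lemma \ref{polarity}, the orbits with $\jmath=0$ are those of \S\ref{tauzero}, and they are self-dual.

For the other orbits take $\tau=1$, and put
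\[ u=\tfrac{27}{2}\delta-1,\qquad B=3A-2. \]
Then $u$ ranges over $\bF_q\setminus\{\pm1\}$, and $B$ has characteristic polynomial $Z^3-3Z-2u$. The orbits are classified by the pairs $(u,N(B))$. By Lemma \ref{polarity}, we have $1-1728/\jmath=J^2/I^3=u^2$, and the polarity sends $B$ to $-B$. It therefore acts on the orbits by
\[ (u,N)\longmapsto(-u,-N). \]

\emph{Orbits with $\jmath\neq0,1728$.} Here $u\neq0$, so no orbit is self-dual. A value $r\neq0,1728$ occurs as $\jmath$ exactly when $1-1728/r$ is a square, and it then comes from two values $\pm u$. The substitution $Z=-8u/(3w)$ turns \eqref{eq:Ji} into
\[ \frac{256u^2}{27w^3}\,(w^3-3w-2u). \]
Neither cubic vanishes at $0$, so $r\in J_i^+$ if and only if $B$ has $i-1$ eigenvalues in $\bF_q$. In that case each of $\pm u$ gives $i$ orbits of size $|G|/i$. This proves the first three rows of the table.

\emph{Orbits with $\jmath=1728$.} Here $u=0$, and $B$ has characteristic polynomial $Z(Z^2-3)$. If $q\equiv\pm5\bmod12$, then $3$ is a non-square. There are two orbits of size $|G|/2$, with $N=\emptyset$ and $N=\{0\}$, and both are self-dual. If $q\equiv\pm1\bmod12$, then $3$ is a square. There are four orbits of size $|G|/4$, with
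\[ N=\emptyset,\qquad\{\sqrt3,-\sqrt3\},\qquad\{0,\sqrt3\},\qquad\{0,-\sqrt3\}. \]
The polarity fixes the first two and exchanges the last two. \qed

\begin{rem}
For $\mu\neq0$, Corollary \ref{projective} also yields the orbits of quartic forms of nonzero discriminant, taken up to scalars \cite[Theorem 1.2]{KPP}. The map $f\mapsto T_f$ of \eqref{eq:T} identifies quartic forms with self-adjoint operators of trace zero. It is equivariant up to scalars, because $f(s,t)=\langle T_fh,h\rangle$ for $h=(tX-sY)^2$. The polynomial $\chi=Z^3-12IZ-16J$ is separable exactly when $I^3\neq J^2$. There are three cases.
\begin{enumerate}
\item If $\jmath=r\in J_i$, a unique scalar makes $3I=-16J$. Then $\chi$ is proportional to the reciprocal polynomial of \eqref{eq:Ji}, so there are $i$ orbits of size $|G|/i$.
\item If $\jmath=0$, the orbits are those counted in \S\ref{tauzero}.
\item If $\jmath=1728$, we scale $\chi$ to $Z(Z^2-d)$, where $d$ is $1$ or a fixed non-square, and the scalars $\pm1$ remain. For $d=1$, the scalar $-1$ fixes two admissible sets and exchanges the other two. For non-square $d$, it fixes both admissible sets. In all there are two orbits of size $|G|/8$ and three of size $|G|/4$.
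\end{enumerate}
\end{rem}

\end{document}
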